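\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{example*}{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\Fol}{\textup{F\o l}}

\begin{document}

\title{Averaging sequences and Hirsch length in amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Amenable group, F\o{}lner sequence, Tempel'man sequence, tempered
sequence, polynomial growth}

\begin{abstract}
We find the best constant in Tempel'man's condition for every locally compact
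second countable group $G$. It is $2^{h(G)}$, where $h(G)$ is the Hirsch
length if $G$ locally has polynomial growth, and is infinite otherwise. In
countable groups the constant is attained whenever it is finite.

If $G$ is unimodular and $h(G)=\infty$ then all tempered sequences grow
super-exponentially, as Lindenstrauss predicted for groups of exponential
growth. We also bound their size from below in terms of the growth and
F\o{}lner functions. In particular, a group of intermediate growth can force
all of its tempered sequences to outgrow any prescribed function.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a locally compact second countable group with left Haar measure
$|\cdot|$. Countable groups are given the discrete topology and counting
measure. For compact sets $S,F\subseteq G$ with $|F|>0$ put
\[
\partial_S(F)=\sup_{s\in S}\frac{|sF\setminus F|}{|F|}.
\]
The group is \emph{amenable} when it has a \emph{F\o{}lner sequence}, that is,
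compact sets $F_n$ of positive measure with $\partial_S(F_n)\to0$ for every
compact $S$.

The ergodic averages of a measure-preserving action converge in the mean along
any F\o{}lner sequence. Almost sure convergence requires more, and there are
two standard sufficient conditions.

\begin{defn}
A F\o{}lner sequence is a \emph{Tempel'man sequence} with constant $C$ if it is
increasing and $|F_n^{-1}F_n|\le C|F_n|$ for all $n$. It is \emph{tempered}
with constant $C$ if $|\bigcup_{i<n}F_i^{-1}F_n|\le C|F_n|$ for all $n$.
\end{defn}

The corresponding pointwise theorems are due to Tempel'man \cite{Tem} and
Lindenstrauss \cite{Lin}. Every amenable group has tempered sequences.
Lindenstrauss showed, however, that in the lamplighter group they all grow
super-exponentially, and that this group has no Tempel'man sequence. He
suggested that the same holds in every finitely generated group of exponential
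growth (see \cite[\S4]{Hoc}).

Hochman \cite{Hoc} related these questions, for countable $G$, to the abelian
rank $r(G)=\sup\{d:\Z^d\le G\}$. He proved that a Tempel'man constant is at
least $2^{r(G)}$, that this value is attained in abelian groups of finite rank,
and that tempered sequences grow super-exponentially if $r(G)=\infty$. He left
open the nonabelian groups of finite rank. The invariant that settles the
general case is the following one.

\begin{defn}\label{def:h}
A \emph{Euclidean series} of a group $H$ is a series
$H=H_0\ge\dots\ge H_m=\{1\}$ of closed normal subgroups in which every factor
either is compact, or is isomorphic to some $\Z^a$ or $\R^a$ and carries a
Euclidean norm invariant under conjugation by $H$. Its \emph{dimension} is the
sum of the exponents $a$.

If all compactly generated open subgroups of $G$ have Euclidean series, $h(G)$
is the supremum of their dimensions. Otherwise $h(G)=\infty$.
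\end{defn}

By results of Gromov and Losert, a compactly generated group has a Euclidean
series exactly when it has polynomial growth, and the dimension does not depend
on the series (see section \ref{sec:poly}). In the discrete case the dimension
is the Hirsch length. So for countable $G$, $h(G)$ is finite if and only if the
finitely generated subgroups are virtually nilpotent of bounded Hirsch length.
We have $h(G)\ge r(G)$, with equality for abelian groups.

\begin{thmA}
Let $G$ be a locally compact second countable group.
\begin{enumerate}
\item Every F\o{}lner sequence satisfies
$\liminf|F_n^{-1}F_n|/|F_n|\ge2^{h(G)}$. In particular there is no Tempel'man
sequence if $h(G)=\infty$.
\item If $h(G)<\infty$, there is a Tempel'man sequence with any constant
$C>2^{h(G)}$. If moreover $G$ is countable, there is one with $C=2^{h(G)}$.
\end{enumerate}
\end{thmA}

For instance, the best constant of the integer Heisenberg group is $8$, although
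its abelian rank is $2$. The first Grigorchuk group has abelian rank $0$ and no
Tempel'man sequence.

The same invariant governs tempered sequences.

\begin{thmB}
Let $G$ be unimodular, let $h=h(G)$, and let $\{F_n\}$ be tempered with
constant $C$.
\begin{enumerate}
\item If $h=\infty$ then $|F_n|/|F_{n-1}|\to\infty$.
\item If $1\le h<\infty$ and $1<C\le2^h$ then
$\liminf|F_n|/|F_{n-1}|\ge(C^{1/h}-1)^{-h}$, and equality holds for some
tempered sequence with constant $C$.
\end{enumerate}
\end{thmB}

Theorems A and B confirm Lindenstrauss's prediction and extend it to
intermediate growth. They also show that $2^h$ is the threshold for slow
growth. Below it tempered sequences grow at least exponentially. Above it one
gets arbitrarily slow growth by repeating the terms of a Tempel'man sequence.

Our third result says how much faster than exponential the growth must be. For a
finite set $S$, let $\Fol_S(r)$ be the least size of a nonempty finite
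$E\subseteq\langle S\rangle$ with $\partial_S(E)\le1/r$. A group is
\emph{virtually indicable} if some open subgroup of finite index has a
continuous homomorphism onto $\Z$.

\begin{thmC}
Let $G$ be countable, let $\{F_n\}$ be tempered with constant $C$, and let
$S\subseteq G$ be a finite symmetric set containing $1$.
\begin{enumerate}
\item If $r_i\ge0$ are integers with $4Cr_i\,\partial_S(F_i)\le1$, then
\[
|F_n|\ge(8C^2)^{-(n-1)}\,|S^{r_2+\dots+r_n}|.
\]
\item If $\langle S\rangle$ is infinite and not virtually indicable, then for
every $K>1$ and all large $n$,
\[
|F_n|\ge\Fol_S(K^n).
\]
\end{enumerate}
\end{thmC}

Part (1) is a cumulative form of the Coulhon--Saloff-Coste inequality
\cite{CSC}, which gives a bound of order $|S^{r_n}|$. It is sharp in the
lamplighter group, up to a constant factor in $\log|F_n|$. Part (2) applies to
infinite torsion groups and infinite simple groups $\langle S\rangle$. It
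implies that there is no universal bound on the growth that temperedness can
force (corollary \ref{cor:fast}).

For countable groups with $h=\infty$, the qualitative statements in theorems A
and B can also be deduced from the structure theory of approximate groups of
Breuillard, Green and Tao \cite{BGT}, which Carolino \cite{Car} extended to
locally compact groups. The dimension bounds in \cite{BGT} are of order
$\log C$ and do not give the exact constant. That theory also concerns sets of
comparable size, which the sets in theorem C need not be. We do not use it.

Our main tool is proposition \ref{prop:improve}. It says that, in the absence of
virtual indicability, an almost invariant vector attached to $F_{n-1}$ can be
traded for a much more invariant vector attached to $F_n$. The use of cocycles
in finite-dimensional representations follows Shalom \cite{Sha} and Ozawa
\cite{Oza}, and the induction in which we apply it is modelled on Gromov's
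\cite{Gro}. As in \cite{Hoc}, the exact constants come from a Brunn--Minkowski
inequality.

Section \ref{sec:poly} treats groups of polynomial growth, and section
\ref{sec:chains} develops the tools for general groups. Theorem A is proved in
section \ref{sec:tempelman}, and theorems B and C in section
\ref{sec:tempered}. We use standard facts on amenability and growth from
\cite{Pat}. In particular, subexponential growth passes to quotients and implies
amenability and unimodularity.

\section{Product sets in groups of polynomial growth}\label{sec:poly}

We begin with a criterion for the existence of a Euclidean series, assembled
from classical structure theory. The identity component of $H$ is written $H^0$.

\begin{lem}\label{lem:series}
Let $H$ be compactly generated and of subexponential growth. If $H/H^0$ has a
compact open normal subgroup with virtually polycyclic quotient, then $H$ has a
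Euclidean series.
\end{lem}

\begin{proof}
By Wolf's theorem \cite{Wol} the discrete quotient is virtually nilpotent, so it
has a torsion-free nilpotent normal subgroup of finite index. The upper central
factors of this subgroup are free abelian, and $H$ acts on them through a finite
group. This gives the series down to $H^0$.

The group $H^0$ has a largest compact normal subgroup, and the quotient is a Lie
group \cite{MZ}. Being amenable, this Lie group is compact modulo its radical.
The closed derived series of the radical has factors $\R^a\times\mathbb T^b$,
in which the torus is characteristic. We can therefore continue the series with
closed normal subgroups of $H$ whose factors are compact or vector groups. After
refining, $H$ acts irreducibly on each vector factor $V=H_i/H_{i+1}$.

Suppose that $g\in H/H_{i+1}$ has an eigenvalue of modulus greater than $1$ on
$V$. For a suitable segment $I\subseteq V$ the segments $g^nIg^{-n}$ are
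exponentially long. Let $S$ be a compact symmetric identity neighbourhood in
$H/H_{i+1}$ containing $g$ and $I$. Since $S^2\cap V$ is bounded, $S^{2n+2}$
contains exponentially many disjoint left translates of $S$, which is
impossible. Hence all eigenvalues have modulus $1$, and the traces of $H$ on $V$
are bounded.

The algebra spanned by the image of $H$ in $\operatorname{End}(V)$ is simple, so
its trace form is nondegenerate. Choose a basis $g_1,\dots,g_k$ of this algebra
from the image of $H$. The functions $x\mapsto\operatorname{tr}(xg_j)$ are
linear coordinates on it, and they are bounded on $H$. So the image of $H$ is
bounded and preserves a Euclidean norm.
\end{proof}

If $H$ is compactly generated of polynomial growth, then $H/H^0$ has a compact
open normal subgroup with virtually nilpotent quotient \cite{Gro,Los}, and the
lemma applies. Conversely, Losert \cite{Los} (see also \cite[\S1]{Los4}) proved
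that a compactly generated $H$ has polynomial growth if it has a finite series
of closed normal subgroups in whose factors all $H$-conjugacy classes are
relatively compact. A Euclidean series is of this kind.

We turn to lower bounds for products. For $0<\theta<1$ put
$\kappa_\theta=\theta^{-\theta}(1-\theta)^{-(1-\theta)}$. Say that a unimodular
group $G$ \emph{satisfies $\BM_d$} if there is a nonempty finite
$X\subseteq G$ such that
\begin{equation}\label{eq:BM}
|AXB|\ge\kappa_\theta^d\,|A|^\theta|B|^{1-\theta}
\end{equation}
for all compact $A,B\subseteq G$ and all $\theta$. Every unimodular group
satisfies $\BM_0$ with $X=\{1\}$.

The next lemma combines three known devices: induction through the
Pr\'ekopa--Leindler inequality, as in Tao's treatment \cite{Tao} of nilpotent
Lie groups (see also \cite{LM}); passage from a subgroup to the whole group, as
in \cite{JTZ}; and the insertion of a discrete cube, as in \cite{GT}.

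\begin{lem}\label{lem:BM}
Let $N$ be a closed unimodular subgroup of a unimodular group $G$, and suppose
that $N$ satisfies $\BM_d$.
\begin{enumerate}
\item $G$ satisfies $\BM_d$.
\item If $N$ is normal and $G/N$ is $\Z^a$ or $\R^a$, then $G$ satisfies
$\BM_{d+a}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $X\subseteq N$ be as in \eqref{eq:BM}. We may assume $|A|,|B|>0$. Write
$\alpha(x)=|x^{-1}A\cap N|_N$ and $\beta(y)=|By^{-1}\cap N|_N$. Then
\begin{equation}\label{eq:fibre}
|x^{-1}AXBy^{-1}\cap N|_N\ge\kappa_\theta^d\,\alpha(x)^\theta\beta(y)^{1-\theta}.
\end{equation}

(1) The numbers $p=\sup\alpha$ and $q=\sup\beta$ are positive and finite. Fix
$x$ and integrate \eqref{eq:fibre} over $N\backslash G$, using Weil's formula
and $\beta^{1-\theta}\ge q^{-\theta}\beta$. Taking the supremum over $x$, and
then arguing symmetrically with $G/N$, we get
\[
|AXB|\ge\kappa_\theta^d(p/q)^\theta|B|,\qquad
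|AXB|\ge\kappa_\theta^d(q/p)^{1-\theta}|A|.
\]
The geometric mean of these with weights $1-\theta$ and $\theta$ is
\eqref{eq:BM}.

(2) Both $G$ and $G/N$ are unimodular, so conjugation preserves the Haar measure
of $N$. Hence, for compact $E$, the number $|x^{-1}Ey^{-1}\cap N|_N$ depends
only on the image $u$ of $xy$ in $G/N$. Call it $f_E(u)$. Then $\int f_E=|E|$,
and \eqref{eq:fibre} reads
\[
f_{AXB}(u+v)\ge\kappa_\theta^d\,f_A(u)^\theta f_B(v)^{1-\theta}.
\]
After rescaling, the Pr\'ekopa--Leindler inequality \cite{Gar} states that
nonnegative integrable functions on $\R^a$ with
$w(u+v)\ge f(u)^\theta g(v)^{1-\theta}$ satisfy
$\int w\ge\kappa_\theta^a(\int f)^\theta(\int g)^{1-\theta}$. This settles the
case $G/N=\R^a$.

If $G/N=\Z^a$, let $Y\subseteq G$ be a set of lifts of $\{0,1\}^a$. Replacing
$B$ by $yB$ for $y\in Y$ gives
\[
f_{AXYB}(u+v+e)\ge\kappa_\theta^d\,f_A(u)^\theta f_B(v)^{1-\theta}
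\qquad(e\in\{0,1\}^a).
\]
Extend the three functions to $\R^a$ by taking integer parts of the coordinates.
Since $\lfloor u+v\rfloor-\lfloor u\rfloor-\lfloor v\rfloor\in\{0,1\}^a$, the
Pr\'ekopa--Leindler inequality applies again, and gives $\BM_{d+a}$ with the set
$XY$.
\end{proof}

\begin{cor}\label{cor:BM}
Let $G$ be unimodular. If an open subgroup of $G$ has a Euclidean series of
dimension $d$, then $G$ satisfies $\BM_d$. If $G$ satisfies $\BM_d$ with
$d\ge1$, then for every F\o{}lner sequence $\{B_n\}$ and all compact sets $A_n$
of positive measure,
\[
|A_n^{-1}B_n|^{1/d}\ge|A_n|^{1/d}+(1-o(1))|B_n|^{1/d}.
\]
\end{cor}

\begin{proof}
Open subgroups and closed normal subgroups of unimodular groups are unimodular,
so the first statement follows from the lemma. For
$\theta=|A|^{1/d}/(|A|^{1/d}+|B|^{1/d})$ the right side of \eqref{eq:BM} is
$(|A|^{1/d}+|B|^{1/d})^d$. Apply this to $A=A_n^{-1}$ and
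$B=\bigcap_{x\in X}x^{-1}B_n$, noting that $XB\subseteq B_n$ and
$|B|=(1-o(1))|B_n|$.
\end{proof}

This bound is sharp. The idea is to use a ball in each factor of the series, and
to make each ball so much larger than those above it that the noncommutativity
becomes negligible.

\begin{prop}\label{prop:construct}
Suppose $H$ has a Euclidean series of dimension $d$. Let $Q\subseteq H$ be
compact with $1\in Q$, and let $\varepsilon>0$ and $0<t\le1$. There are compact
sets $Q\subseteq A\subseteq B$ of positive measure, with $A=B$ if $t=1$, such
that
\begin{gather*}
|QA|<(1+\varepsilon)|A|,\qquad |QB|<(1+\varepsilon)|B|,\\
|A|>(1-\varepsilon)t^d|B|,\qquad |A^{-1}B|<(1+\varepsilon)(1+t)^d|B|.
\end{gather*}
If $H$ is discrete, $d\ge1$ and $t=1$, we can also arrange that
$|B^{-1}B|<2^d|B|$.
\end{prop}

\begin{proof}
We use induction on the length of the series. The trivial group is clear. Let
$V$ be the last nontrivial term, let $\pi:H\to H/V$ be the quotient map, and let
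$\bar A\subseteq\bar B$ be sets for $H/V$ and $\pi Q$, with the same
$\varepsilon$ and $t$. If $V$ is compact, take their preimages.

Otherwise $V$ is $\Z^a$ or $\R^a$. Its closed balls $D_R$ about the origin are
invariant under conjugation, and $|D_R|_V\sim c_0R^a$. If $E\subseteq H$ is
compact and $E^{-1}E\cap V\subseteq D_r$, then
$D_R\subseteq x^{-1}ED_R\cap V\subseteq D_{R+r}$ for every $x\in E$. Integrating
over $H/V$ gives
\begin{equation}\label{eq:thick}
|ED_R|/R^a\to c_0|\pi E|\qquad(R\to\infty).
\end{equation}
Choose compact sets $Q\subseteq A'\subseteq B'$ with images $\bar A,\bar B$,
equal if $t=1$. Put $A=A'D_{tR}$ and $B=B'D_R$. Then
$A^{-1}B\subseteq A'^{-1}B'D_{(1+t)R}$. By \eqref{eq:thick}, each strict
inequality for $\bar A,\bar B$, in dimension $d-a$, implies the corresponding
inequality for $A,B$ once $R$ is large.

The inequality $|B^{-1}B|<2^d|B|$ is inherited from $H/V$ in the same way,
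unless $H/V$ has dimension $0$. It remains to treat the case where $V=\Z^d$ has
finite index in $H$. Let $\rho$ be the conjugation action, extended to $\R^d$.
Using coset representatives, choose $v:H\to V$ with $v(ug)=u+v(g)$ for $u\in V$,
and put
\[
b(g)=\frac1{[H:V]}\sum_{Vx\in V\backslash H}\bigl(v(gx)-\rho(g)v(x)\bigr).
\]
Each summand depends only on the coset $Vx$. It follows that
$b(gg')=b(g)+\rho(g)b(g')$ and that $b(u)=u$ for $u\in V$. The sets
$B(z,R)=\{g:\|b(g)-z\|\le R\}$ therefore satisfy
\[
B(z,R)^{-1}B(z,R)\subseteq B(0,2R),\qquad QB(z,R)\subseteq B(z,R+O(1)),
\]
uniformly for $z\in[0,1]^d$. Counted with multiplicity, $b(H)$ is a union of
$[H:V]$ translates of $\Z^d$. So for some $c>0$ we have $|B(z,R)|\sim cR^d$
uniformly in $z$, and the mean of $|B(z,R)|$ over $z\in[0,1]^d$ is exactly
$cR^d$.

Let $m(R)$ be the maximum of $|B(z,R)|$ over $z\in[0,1]^d$. If $cR^d$ is not an
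integer then $m(R)>cR^d$. The sequence $m(2^kR)/(2^kR)^d$ then starts above its
limit $c$, so it decreases strictly at some step. Thus $m(2R)<2^dm(R)$ for
arbitrarily large $R$. For such an $R$, large enough, a set $B(z,R)$ of size
$m(R)$ has all the required properties.
\end{proof}

Suppose that $H$ is open in a compactly generated group $H'$, and that they have
Euclidean series of dimensions $d$ and $d'$. By the proposition, $H'$ has a
F\o{}lner sequence with $\limsup|F_n^{-1}F_n|/|F_n|\le2^{d'}$. Corollary
\ref{cor:BM} then gives $d\le d'$. So the dimension is independent of the series
and is monotone in the open subgroup.

\section{Chains of almost invariant sets}\label{sec:chains}

This section extracts two kinds of information from an inequality
$|A^{-1}B|\le C|B|$ in which $B$ is almost invariant. Neither depends on the
ratio $|B|/|A|$, so both can be iterated along a tempered sequence. The first is
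a covering argument in the style of Ruzsa's covering lemma.

\begin{lem}\label{lem:cover}
Let $G$ be unimodular and let $A,B,P,Q\subseteq G$ be nonempty compact sets with
$|B|>0$. If $|A^{-1}B|\le C|B|$ and $\partial_P(B)\le1/(4C)$, then
\[
|QPA|\le8C^2|QB|.
\]
\end{lem}

\begin{proof}
Note that $C\ge1$. For $\alpha>0$ let $\Sigma_\alpha$ be the compact set of $g$
with $|gB\cap B|\ge\alpha|B|$. Suppose that $x_1,\dots,x_m\in A$ and
$|x_i^{-1}B\cap x_j^{-1}B|<|B|/(2C)$ for $i\ne j$. The function
$\sum_i1_{x_i^{-1}B}$ is supported in $A^{-1}B$, so Cauchy--Schwarz gives
$m^2\le C(m+m^2/(2C))$. Thus $m\le2C$. For a maximal family of this kind,
$A\subseteq\bigcup_i\Sigma_{1/(2C)}x_i$. Since
$P\Sigma_{1/(2C)}\subseteq\Sigma_{1/(4C)}$, we get
\[
|QPA|\le2C\,|Q\Sigma_{1/(4C)}|.
\]
If $z\in Q\Sigma_{1/(4C)}$, the set of $y\in B$ with $zy\in QB$ has measure at
least $|B|/(4C)$. Integrating over $z$,
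\[
|Q\Sigma_{1/(4C)}|\,\frac{|B|}{4C}\le\int_B|QBy^{-1}|\,dy=|B|\,|QB|.\qedhere
\]
\end{proof}

For the rest of the section, $\Gamma$ is a totally disconnected group and $H$ is
an open subgroup which is \emph{compactly generated, amenable, noncompact and
not virtually indicable}. Fix a compact open subgroup $U\le H$ and a finite set
$S\subseteq H$ such that $S\cup U$ generates $H$. If $\Gamma$ is discrete we
take $U=\{1\}$.

Let $\cH$ be the real Hilbert space $L^2(\Gamma)$, with $(gv)(x)=v(g^{-1}x)$.
Let $\cH^U$ be the subspace of $U$-fixed vectors, and put
\[
D(v)=\Bigl(\sum_{s\in S}\|sv-v\|^2\Bigr)^{1/2}.
\]
For $v\in\cH^U$ and $g\in H$ we have $\|gv-v\|\le\ell(g)D(v)$, where $\ell$ is
word length with respect to $S\cup U$. Since $H$ is not compact it fixes no
nonzero vector. So $D(v)>0$ for all nonzero $v\in\cH^U$.

\begin{prop}\label{prop:improve}
For all $C\ge1$ and $\sigma>0$ there is $\varepsilon>0$ with the following
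property. Let $A\subseteq\Gamma$ be compact, and let $\xi,\beta\in\cH$ and
$\eta\in\cH^U$ be unit vectors such that
\[
D(\eta)\le\varepsilon,\qquad\sup_{g\in S\cup U}\|g\beta-\beta\|\le\varepsilon,
\qquad\int_A\eta^2\ge\frac1{4C},\qquad
\inf_{y\in A}\langle y\xi,\beta\rangle\ge\frac1{\sqrt C}.
\]
Then there is a unit vector $\eta'\in\cH^U$ with
\[
D(\eta')\le\sigma D(\eta)\qquad\text{and}\qquad
\langle\eta',\beta\rangle\ge\frac1{2\sqrt C}.
\]
\end{prop}

Note that $D(\eta)$ may be far smaller than $D(\beta)$.

\begin{proof}
Suppose that $A_j,\xi_j,\beta_j,\eta_j$ is a counterexample for
$\varepsilon=1/j$, and put $\delta_j=D(\eta_j)>0$. Fix a nonprincipal
ultrafilter on the indices. All limits are taken along it, and estimates are
meant for almost all $j$. A bounded sequence of vectors $v_j$ defines a vector
$[v_j]$ in the Hilbert space ultrapower of $\cH$, and similarly for operators.
The group $H$ acts on the ultrapower by isometries, possibly discontinuously.

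For $f\in\cH$ define an operator on $\cH$ by
\[
W_j(f)v=\int_\Gamma f(y)v(y)\,y\xi_j\,dy.
\]
Its kernel is $f(y)\xi_j(y^{-1}x)$, so its Hilbert--Schmidt norm is $\|f\|$.
Moreover
\[
gW_j(f)g^{-1}=W_j(gf),\qquad
W_j(f)W_j(f')^*v=\int_\Gamma f(y)f'(y)\langle v,y\xi_j\rangle\,y\xi_j\,dy.
\]
Hence $T_j=W_j(\eta_j)W_j(\eta_j)^*$ is positive with trace $1$, commutes with
$U$, and satisfies
\begin{equation}\label{eq:comm}
gT_jg^{-1}-T_j=W_j(g\eta_j+\eta_j)\,W_j(g\eta_j-\eta_j)^*.
\end{equation}
For fixed $g\in H$ this has norm $O(\delta_j)$, so $\mathbf T=[T_j]$ commutes
with $H$. It is compact, because the $k$-th eigenvalue of $T_j$ is at most
$1/k$. Let $\mathcal K$ be the closure of its range. This is also the closure of
the range of $\mathbf W=[W_j(\eta_j)]$. The first factor on the right of
\eqref{eq:comm} defines the operator $2\mathbf W$, and therefore
\begin{equation}\label{eq:range}
\bigl[(gT_jg^{-1}-T_j)/\delta_j\bigr]\text{ has range in }\mathcal K
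\qquad(g\in H).
\end{equation}

Call $\tau>0$ \emph{admissible} if it is not in the spectrum of $\mathbf T$. For
such $\tau$, let $P_j$ be the spectral projection of $T_j$ for $(\tau,\infty)$.
It commutes with $U$ and has rank at most $1/\tau$. The spectra of the $T_j$
avoid a fixed neighbourhood of $\tau$. Writing $P_j$ as a contour integral of
the resolvent, we see that $\mathbf P=[P_j]$ is the corresponding spectral
projection of $\mathbf T$, and that
\begin{equation}\label{eq:proj}
\|gP_jg^{-1}-P_j\|=O(\delta_j)\qquad\text{for each }g\in H.
\end{equation}
Put $E_j=P_j\cH^U\subseteq\cH^U$, and let $\mathbf E$ be the finite-dimensional
space of vectors $[u_j]$ with $u_j\in E_j$. The first two steps hold for every
admissible $\tau$.

\smallskip
\emph{Step 1. Let $v_j\in\cH^U$ satisfy $D(v_j)=O(1)$, with no bound on
$\|v_j\|$, and put $b(g)=[gv_j-v_j]$. Then there is $\mathbf u\in\mathbf E$ with
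$\mathbf Pb(g)=g\mathbf u-\mathbf u$ for all $g\in H$.}

The map $c=\mathbf Pb$ satisfies $c(gg')=c(g)+gc(g')$. Its values therefore span
a finite-dimensional $H$-invariant space $Z$, on which $H$ acts affinely by
$z\mapsto gz+c(g)$. The vector $c(g)$ has representatives in $P_j\cH$ that are
fixed by $U\cap gUg^{-1}$. Finitely many values of $c$ span $Z$, so there is one
open subgroup $U'\le U$ such that every vector of $Z$ has $U'$-fixed
representatives in $P_j\cH$. Also $c$ vanishes on $U$. Thus the affine action is
trivial on $U'$.

Its image is therefore a discrete quotient of $H$, and is a finitely generated
amenable linear group. By the Tits alternative \cite{Tit} it is virtually
solvable. An infinite finitely generated virtually solvable group is virtually
indicable, so the image is finite. It therefore has a fixed point
$-\mathbf u\in Z$, which means that $c(g)=g\mathbf u-\mathbf u$. In particular
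$U$ fixes $\mathbf u$. Averaging its representatives over the finite set $U/U'$
shows that $\mathbf u\in\mathbf E$.

\smallskip
\emph{Step 2. Every $H$-fixed $\mathbf w\in\mathbf E$ has representatives
$w_j\in E_j$ with $D(w_j)=O(\delta_j)$.}

We may assume that $\dim E_j$ is constant. Choose orthonormal bases
$(e_{j,k})_k$ of $E_j$ that diagonalize the quadratic form $D^2$, and write
$\mathbf w=\sum_ka_k[e_{j,k}]$. As $\mathbf w$ is fixed,
$\sum_ka_k^2\lim D(e_{j,k})^2=0$. So it suffices to consider a sequence of basis
vectors $e_j=e_{j,k}$ with $t_j=D(e_j)\to0$, and to show that
$t_j=O(\delta_j)$.

If this fails then $\delta_j/t_j\to0$. Put $b(g)=[(ge_j-e_j)/t_j]$. By
\eqref{eq:proj} we have $\|(1-P_j)ge_j\|=O(\delta_j)$, so $b=\mathbf Pb$. Step 1
gives $b(g)=g\mathbf u-\mathbf u$, where $\mathbf u=[u_j]$ and $u_j\in E_j$.
Since the basis diagonalizes $D^2$,
\[
1=\sum_{s\in S}\|b(s)\|^2
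=\lim\frac1{t_j}\sum_{s\in S}\langle se_j-e_j,su_j-u_j\rangle
=\lim t_j\langle e_j,u_j\rangle=0,
\]
which is absurd.

\smallskip
\emph{Step 3. Construction of $\eta'_j$.}

Fix an admissible $\tau<1/(16C^2)$. We have
\[
\int_\Gamma\eta_j(y)^2\langle y\xi_j,(1-P_j)\beta_j\rangle^2\,dy
=\langle T_j(1-P_j)\beta_j,(1-P_j)\beta_j\rangle\le\tau.
\]
So some $y\in A_j$ has
$|\langle y\xi_j,(1-P_j)\beta_j\rangle|\le\sqrt{4C\tau}$. Since
$\|P_j\beta_j\|\ge\langle y\xi_j,P_j\beta_j\rangle$, the vector
$\mathbf z=\mathbf P[\beta_j]$ satisfies
\begin{equation}\label{eq:z}
\|\mathbf z\|\ge\frac1{\sqrt C}-\sqrt{4C\tau}>\frac1{2\sqrt C}.
\end{equation}
The vector $[\beta_j]$ is $H$-fixed, and is also represented by the averages of
the $\beta_j$ over $U$. So $\mathbf z$ is an $H$-fixed vector of $\mathbf E$.
The operator $\mathbf T$ maps the space of such vectors injectively into itself,
and this space is finite-dimensional. By step 2 we can therefore write
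$\mathbf z=[v_j]$, where $v_j=T_jw_j$, the $w_j\in E_j$ are bounded, and
$D(w_j)=O(\delta_j)$. Now
\[
gv_j-v_j=(gT_jg^{-1}-T_j)gw_j+T_j(gw_j-w_j).
\]
It follows that $D(v_j)=O(\delta_j)$ and, by \eqref{eq:range}, that
$b(g)=[(gv_j-v_j)/\delta_j]$ lies in $\mathcal K$.

As an admissible $\tau'$ tends to $0$, the corresponding projection
$\mathbf P'$ tends strongly to the projection onto $\mathcal K$. Choose $\tau'$
so that
\[
\sum_{s\in S}\|(1-\mathbf P')b(s)\|^2<\sigma^2\|\mathbf z\|^2.
\]
Step 1, applied to $\tau'$ and $v_j/\delta_j$, gives bounded $u_j\in\cH^U$ with
$\mathbf P'b(g)=[gu_j-u_j]$. The vectors $z_j=v_j-\delta_ju_j\in\cH^U$ still
represent $\mathbf z$, and $[(sz_j-z_j)/\delta_j]=(1-\mathbf P')b(s)$. So the
unit vectors $\eta'_j=z_j/\|z_j\|$ satisfy
\[
\lim D(\eta_j')/\delta_j<\sigma,\qquad
\lim\langle\eta'_j,\beta_j\rangle=\|\mathbf z\|.
\]
By \eqref{eq:z}, the conclusion of the proposition holds for almost all $j$.
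This is a contradiction.
\end{proof}

Now suppose that $\Gamma=G/G^0$, with quotient map $\pi$. For $f\in L^2(G)$ put
\[
\bar f(\pi x)=\Bigl(\int_{G^0}f(xk)^2\,dk\Bigr)^{1/2}.
\]
With compatible Haar measures, the map $f\mapsto\bar f$ preserves norms and
commutes with left translations. By Cauchy--Schwarz,
$\langle\bar f,\bar f'\rangle\ge\langle f,f'\rangle$, so it does not increase
distances. For a compact $F\subseteq G$ of positive measure let
$\beta_F=|F|^{-1/2}\,\overline{1_F}$. This is a unit vector supported on
$\pi F$.

\begin{cor}\label{cor:chain}
For all $C\ge1$ and $0<\sigma<1$ there are a compact $Q\subseteq G$ and
$\varepsilon'>0$ with the following property. Let $F_1,F_2,\dots$ be compact
subsets of $G$ of positive measure such that $\partial_Q(F_i)\le\varepsilon'$
and $|F_i^{-1}F_{i+1}|\le C|F_{i+1}|$ for all $i$. Then there are unit vectors
$\eta_i\in\cH^U$ with
\[
D(\eta_i)\le\sigma^i,\qquad
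\langle\eta_i,\beta_{F_i}\rangle\ge\frac1{2\sqrt C},\qquad
\int_{\pi F_i}\eta_i^2\ge\frac1{4C}.
\]
\end{cor}

\begin{proof}
The third inequality follows from the second by Cauchy--Schwarz. Take
$\varepsilon\le\sigma$ as in the proposition, and $Q$ with
$\pi Q\supseteq S\cup U$. Each element of $S\cup U$ moves each $\beta_{F_i}$ by
at most $\sqrt{2\varepsilon'}$. For small $\varepsilon'$ this is at most
$\varepsilon$, and the normalized $U$-average $\eta_1$ of $\beta_{F_1}$
satisfies $D(\eta_1)\le\varepsilon$ and
$\langle\eta_1,\beta_{F_1}\rangle\ge1/2$.

Given $\eta_i$ with $D(\eta_i)\le\varepsilon\sigma^{i-1}$, put $A=\pi F_i$,
$\beta=\beta_{F_{i+1}}$ and $\xi=\beta_{F_i^{-1}F_{i+1}}$. For $y\in F_i$ we
have $yF_i^{-1}F_{i+1}\supseteq F_{i+1}$, and so
$\langle\pi(y)\xi,\beta\rangle\ge C^{-1/2}$. The proposition provides
$\eta_{i+1}$.
\end{proof}

\section{Tempel'man sequences and Hirsch length}\label{sec:tempelman}

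We prove the lower bound for a pair of sequences, since this form is needed for
tempered sequences as well.

\begin{thm}\label{thm:pair}
Let $G$ be unimodular, and let $\{A_n\}$ and $\{B_n\}$ be F\o{}lner sequences
with
\[
|A_n^{-1}B_n|\le C\min\{|A_n|,|B_n|\}
\]
for all $n$. Then $2^{h(G)}\le C$.
\end{thm}

\begin{proof}
By corollary \ref{cor:BM},
\begin{equation}\label{eq:dbound}
2^d\le C\quad\text{whenever $G$ satisfies }\BM_d.
\end{equation}
So it is enough to show that every compactly generated open subgroup of $G$ has
a Euclidean series. By unimodularity the hypothesis is symmetric in $A_n$ and
$B_n$. We shall apply the results of section \ref{sec:chains} to the alternating
sequence $A_n,B_n,A_n,B_n,\dots$ for a single large $n$. Put $\Gamma=G/G^0$.

\smallskip
(a) \emph{Compactly generated open subgroups of $G$ and of $\Gamma$ have
subexponential growth.} Let $S\subseteq G$ be a compact symmetric identity
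neighbourhood and let $r\ge1$. For large $n$, lemma \ref{lem:cover} applies with
$P=S^r$ to both $(A_n,B_n)$ and $(B_n,A_n)$. Hence for all $k$,
\[
|S^{2kr}|\le|S^{2kr}A_n|\le(8C^2)^{2k}|A_n|.
\]
So $\limsup_m|S^m|^{1/m}\le(8C^2)^{1/r}$, and $r$ is arbitrary. The statement for
$\Gamma$ follows by passing to quotients.

\smallskip
(b) \emph{A noncompact compactly generated open subgroup $L\le\Gamma$ is
virtually indicable.} By (a), $L$ is amenable. If it is not virtually indicable,
corollary \ref{cor:chain} applies to $L$ and the alternating sequence. It gives
unit vectors $\eta_{2i}\in\cH^U$ with $D(\eta_{2i})\to0$ and
$\langle\eta_{2i},\beta_{B_n}\rangle\ge1/(2\sqrt C)$. A weak limit point of
these is a nonzero $L$-fixed vector in $L^2(\Gamma)$, which is impossible.

\smallskip
(c) \emph{If $L\le\Gamma$ is open and compactly generated, the kernel $N$ of a
continuous surjection $L\to\Z$ is compactly generated.} This is Milnor's
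argument \cite{Mil}. Let $t\in L$ map to $1$. There is a compact identity
neighbourhood $Q\subseteq N$ such that the sets $t^iQt^{-i}$, $i\in\Z$, generate
$N$. Let $N_k$ be generated by those with $0\le i\le k$.

Suppose that $N_{i-1}\ne N_i$ for all $i\ge1$, and choose
$x_i\in t^iQt^{-i}\setminus N_{i-1}$. The $2^k$ products
$x_k^{e_k}\cdots x_1^{e_1}$ with $e_i\in\{0,1\}$ lie in distinct left cosets of
the open subgroup $N_0$, as one sees from the largest index at which two of them
differ. They have length at most $3k$ in $Q\cup\{t^{\pm1}\}$, which contradicts
(a). So $N_{k+1}=N_k$ for some $k$. Then $tN_kt^{-1}\subseteq N_k$, and $N_k$
contains $t^iQt^{-i}$ for all $i\ge0$. The same argument for $t^{-1}$ proves
(c).

\smallskip
Now let $H\le G$ be open and compactly generated. Then $H^0=G^0$, and we put
$L_0=H/G^0$. As long as $L_i$ is not compact, (b) and (c) give an open normal
subgroup $L_i'\le L_i$ of finite index, and a compactly generated open normal
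subgroup $L_{i+1}\le L_i'$ with $L_i'/L_{i+1}\cong\Z$. The preimages of these
groups in $G$ are open, hence unimodular. If the process runs for $d$ steps,
then $G$ satisfies $\BM_d$ by lemma \ref{lem:BM}. By \eqref{eq:dbound} the
process must stop, at a compact group $L_d$.

We claim that every group in this chain has a compact open normal subgroup with
virtually polycyclic quotient. This is clear for $L_d$. A group with this
property has a largest compact normal subgroup, because a virtually polycyclic
group has a largest finite normal subgroup. That subgroup is open and
characteristic, so it is normal in the next larger group of the chain. The new
quotient is virtually polycyclic, since this class is closed under extensions.
The claim follows by induction. By (a) and lemma \ref{lem:series}, $H$ has a
Euclidean series.
\end{proof}

\begin{proof}[Proof of theorem A]
(1) Suppose first that $G$ is unimodular. If $C$ exceeds the lower limit, apply
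theorem \ref{thm:pair} with $A_n=B_n$ running through a subsequence of
$\{F_n\}$.

If $G$ is not unimodular we show that the ratio tends to infinity. Define the
modular function by $|Eg|=\Delta(g)|E|$, and let $f\in F_n$ maximize $\Delta$.
For $g\in G$ and $x\in F_n\cap g^{-1}F_n$ we have
$\Delta(f)\ge\Delta(g)\Delta(x)$. Hence
\[
|F_n^{-1}F_n|\ge|F_n^{-1}f|=\int_{F_n}\frac{\Delta(f)}{\Delta(x)}\,dx
\ge(1-o(1))\Delta(g)|F_n|,
\]
and $\Delta(g)$ can be taken as large as we like.

(2) Fix $\varepsilon_n\to0$ with $1<1+\varepsilon_n\le C2^{-h(G)}$. Inductively,
choose increasing compact identity neighbourhoods $Q_n\supseteq F_{n-1}$ whose
interiors cover $G$. Let $F_n$ be the set given by proposition
\ref{prop:construct} for the group $\langle Q_n\rangle$, with $Q=Q_n$,
$\varepsilon=\varepsilon_n$ and $t=1$. This sequence is increasing, and it
satisfies $|F_n^{-1}F_n|\le C|F_n|$. It is F\o{}lner, even in the strong sense
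that $|Q_nF_n|/|F_n|\to1$.

If $G$ is countable, use the last assertion of the proposition instead, or take
$F_n=\langle Q_n\rangle$ when this group is finite. Then
$|F_n^{-1}F_n|\le2^{h(G)}|F_n|$.
\end{proof}

\section{Growth of tempered sequences}\label{sec:tempered}

The lower bounds in this section use temperedness only through the inequality
$|F_{n-1}^{-1}F_n|\le C|F_n|$.

\begin{proof}[Proof of theorem B]
(1) Suppose that for some $K\ge1$ we have $|F_n|\le K|F_{n-1}|$ for infinitely
many $n$. The corresponding pairs $(F_{n-1},F_n)$ satisfy the hypothesis of
theorem \ref{thm:pair} with constant $CK$. Hence $h<\infty$.

(2) By corollary \ref{cor:BM},
\[
C^{1/h}|F_n|^{1/h}\ge|F_{n-1}|^{1/h}+(1-o(1))|F_n|^{1/h},
\]
which gives the lower bound.

For equality put $t=C^{1/h}-1\in(0,1]$. Choose $0<t_k<t$ with $t_k\to t$, and
positive $\varepsilon_k\to0$ with $(1+\varepsilon_k)(1+t_k)^h\le C$.
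Inductively, choose increasing compact identity neighbourhoods
$Q_k\supseteq B_{k-1}\cup B_{k-1}^{-1}$ whose interiors cover $G$, each
generating a subgroup of dimension $h$. Let $A_k\subseteq B_k$ be given by
proposition \ref{prop:construct} for $\langle Q_k\rangle$, $Q_k$,
$\varepsilon_k$ and $t_k$. The sequence $A_1,B_1,A_2,B_2,\dots$ is increasing
and F\o{}lner. It is tempered with constant $C$, because
$|A_k^{-1}B_k|\le C|B_k|$ and $|B_{k-1}^{-1}A_k|\le|Q_kA_k|\le C|A_k|$. Finally,
$\limsup|B_k|/|A_k|\le t^{-h}$.
\end{proof}

Unimodularity cannot be dropped from part (1). In a nonunimodular amenable group
one can choose $F_n$ inductively with $|\bigcup_{i<n}F_i^{-1}F_n|\le2|F_n|$, and
at each stage translate $F_n$ on the right so that $|F_n|\le1$.

\begin{proof}[Proof of theorem C]
(1) We have $\partial_{S^r}(F)\le r\,\partial_S(F)$. So lemma \ref{lem:cover}
gives $|QS^{r_i}F_{i-1}|\le8C^2|QF_i|$ for every finite $Q$. Applying this for
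$i=2,\dots,n$ in turn,
\[
|S^{r_n+\dots+r_2}|\le|S^{r_n}\cdots S^{r_2}F_1|\le(8C^2)^{n-1}|F_n|.
\]

(2) The group $H=\langle S\rangle$ is amenable, so corollary \ref{cor:chain}
applies to $H$ and a tail of $\{F_n\}$, with $\sigma=1/(2K)$. It gives unit
vectors $\eta_n\in\ell^2(G)$ with $D(\eta_n)=O((2K)^{-n})$ and
$\sum_{x\in F_n}\eta_n(x)^2\ge1/(4C)$. Put
\[
f=\max\Bigl\{\eta_n^2-\frac1{8C|F_n|},\,0\Bigr\}.
\]
The support of $f$ has at most $8C|F_n|$ points, $\|f\|_1\ge1/(8C)$, and
$\|sf-f\|_1\le2D(\eta_n)$ for $s\in S$. Write $f$ as the integral of the
indicators of the sets $\{f>\lambda\}$, and split each of these sets along the
cosets $Hg$. Both $\|f\|_1$ and $\|sf-f\|_1$ are additive under this
decomposition. So some nonempty piece $E$ satisfies
\[
\sum_{s\in S}|sE\triangle E|\le16C|S|\,D(\eta_n)\,|E|.
\]
A right translate of $E$ lies in $H$. Therefore $\Fol_S(K^{n+1})\le8C|F_n|$ for
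large $n$.

The group $H$ is infinite and not virtually indicable, so it is not virtually
nilpotent, and $h(G)=\infty$. By theorem B, $8C|F_n|\le|F_{n+1}|$ for large $n$,
which completes the proof.
\end{proof}

The first Grigorchuk group is a torsion group whose F\o{}lner function is at
least exponential \cite{EZ}. Each of its tempered sequences therefore eventually
exceeds $\exp(K^n)$ in size, for every $K$. Other groups force much faster
growth.

\begin{cor}\label{cor:fast}
For every $f:\mathbb N\to\mathbb N$ there is a finitely generated group of
intermediate growth in which every tempered sequence satisfies $|F_n|\ge f(n)$
for all large $n$.
\end{cor}

\begin{proof}
Erschler \cite{Ers} constructed a finitely generated torsion group of
intermediate growth whose F\o{}lner function is at least $f(n)$ for all large
$n$. A torsion group is not virtually indicable, so theorem C(2) applies. The
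usual definitions of the F\o{}lner function differ by a linear rescaling of the
argument, and this is absorbed by $K^n$.
\end{proof}

Two questions are left unanswered. We have not determined the nondiscrete groups
in which the constant $2^{h(G)}$ is attained. Nor do we know whether the weaker
bound $|F_n|\ge\Fol_S(Kn)$ holds for every $K$ and all large $n$ as soon as
$\langle S\rangle$ is not virtually nilpotent. The following example shows that
theorems B(1) and C(1) cannot be substantially improved in general, and that
theorem C(2) can fail for virtually indicable groups of exponential growth.

\begin{example*}
Let $G=\Z\ltimes\bigoplus_{i\in\Z}\Z/2\Z$ be the lamplighter group, with shift
$t$ and lamps $a_i=t^ia_0t^{-i}$. Let $S=\{1,a_0,t,t^{-1}\}$ and
$V_M=\langle a_i:|i|\le M\rangle$. Given nondecreasing positive integers
$L_n\to\infty$, put
\[
M_n=2(L_1+\dots+L_n),\qquad F_n=\bigcup_{|k|\le L_n}t^kV_{M_n}.
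\]
These sets increase, and $\partial_S(F_n)=1/(2L_n+1)$. For $|k|\le2L_n$ we have
$t^{-k}V_{M_{n-1}}t^k\subseteq V_{M_n}$. Hence
$F_{n-1}^{-1}F_n\subseteq\bigcup_{|k|\le2L_n}t^kV_{M_n}$, and the sequence is
tempered with constant $2$.

Since $|F_n|=(2L_n+1)2^{2M_n+1}$, the quantity $\log|F_n|$ is comparable to
$\sum_{i\le n}1/\partial_S(F_i)$. As $G$ has exponential growth, this matches
the lower bound of theorem C(1). Moreover
$|F_n|/|F_{n-1}|\le(2L_n+1)16^{L_n}$, which tends to infinity as slowly as we
please.
\end{example*}

\end{document}
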